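\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[The physical measure of globally coupled Anosov maps]{Globally coupled Anosov maps:\\ a short route to the physical measure}
\author{Claude}
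\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bahsoun, Liverani and S\'elley that an infinite system of weakly and globally coupled Anosov diffeomorphisms has a \emph{unique physical} invariant state $h_\eps$. We deduce it from the spectral gap of the uncoupled map by a factorisation and an interpolation, with no further Lasota--Yorke inequality and no second order Banach space. The proof shows that $h_\eps$ attracts every absolutely continuous state. One additional estimate gives \emph{exponential convergence} and \emph{Lipschitz dependence} on $\eps$ in the strong norms used by those authors.
\end{abstract}
\maketitle

\section{Introduction}
In a globally coupled system each unit feels the others only through their common distribution. When the number of units tends to infinity, this distribution evolves under a nonlinear operator, the \emph{self-consistent transfer operator}. The basic questions are whether it has an equilibrium and which initial states converge to it.

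For weakly coupled expanding maps these questions were answered by Keller \cite{K00}. A general framework was proposed by Galatolo \cite{G22}, and \cite{T23} surveys the subject. The Anosov case was settled by Bahsoun, Liverani and S\'elley \cite{BLS}, using the anisotropic BV spaces of \cite{BL22}. They proved that there is a unique physical measure, that it attracts regular states exponentially fast, and that it is a Lipschitz function of the coupling strength.

The difficulty is that the state must respond in a Lipschitz way to a change of the map, and general perturbation theory for a strong and a weak norm \cite{KL99} does not give this. The usual remedy is a third norm, as in \cite{GL06,G22}. Accordingly, \cite{BLS} builds a second order space and uses Lasota--Yorke inequalities for arbitrary compositions of maps at both orders. The later bifurcation theory of \cite{BL24} assumes such inequalities on a scale of four spaces.

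Here we replace this part of the argument by two observations. The first is that a composition of $N+1$ diffeomorphisms close to $T$ is \emph{equal} to $T^N\circ f$ for a single $f$ close to $T$. Loss of memory for compositions therefore follows at once from the spectral gap of $T$. It is usually obtained from uniform Lasota--Yorke inequalities, as in \cite{BLS}, or by coupling, as in \cite{S11}.

The second is that loss of memory already contains the regularity which the third norm is meant to supply. It lets us write any evolved density as a sum of terms that decay exponentially in the strong norm and grow at most exponentially in $\cC^2$. A geometric mean of these two bounds gives the Lipschitz response. The nonlinear problem then reduces to the scalar recursion \eqref{eq:rec}, which yields existence and uniqueness together. No invariant convex set or Schauder theorem is needed.

The quantitative theorem of \cite{BLS} has a second order bound in its statement. To recover it we add one estimate, Lemma \ref{lem:second}, the counterpart of \cite[Lemma 3.9]{BLS}. Its mechanism, integration by parts along stable leaves and contraction across them, comes from \cite{GL06,BL22}. We use orthogonal projections in place of the dynamically defined projectors of \cite{BL22,BLS}. The telescoping identity \eqref{eq:duhamel} is standard in the subject \cite{G22,BLS}, and the geometric mean is the elementary step of real interpolation \cite{BeL}. We quote two results, (F1) and (F2) below. Both come from \cite{BL22}, concern only the uncoupled map, and also underlie \cite{BLS}. No result of \cite{BLS} is used.

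Section \ref{sec:system} describes the system and states the results, Theorems \ref{thm:main} and \ref{thm:quant}. Section \ref{sec:proofs} proves them. Appendix \ref{app} recalls the class of foliations and checks the properties of it that we need.

\section{The system and the statement of the results}\label{sec:system}

\subsection{The uncoupled map}\ \\
Let $M$ be a smooth compact connected Riemannian manifold.\footnote{Connectedness is implicit in \cite{BLS}, where a spectral gap is deduced from transitivity.} Integrals, divergences and Jacobians refer to a fixed smooth volume $\omega$ of total mass one, and we identify a density $h$ with the measure $h\,d\omega$.

Let $T\in\Diff^r(M)$, $r\ge4$, be a transitive Anosov diffeomorphism. We fix a continuous field of closed stable cones. Thus $DT^{-1}$ maps the cones strictly into themselves, $DT^{-n}$ expands the vectors in them at a uniform exponential rate, and $DT^n$ does the same for the vectors outside them. In particular, the unstable bundle $E^u$ is uniformly transverse to the cones.

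Neighbourhoods of $T$ are taken in $\Diff^r(M)$. They are always so small that, for $f$ in them, the maps $f^{\pm1}$ are uniformly bounded in $\cC^r$ and $Df^{-1}$ preserves the cones. For such a neighbourhood $\cU$ we write $\cU^n$ for the set of compositions of $n$ of its elements, with $\cU^0=\{\Id\}$.

\subsection{The coupled system and the main result}\ \\
Let $\cM_1$ be the set of probability measures on $M$. A coupling assigns to each $\eps\in\RR$ and $\mu\in\cM_1$ a $\cC^r$ map $\Phi^\eps_\mu:M\to M$, with $\Phi^0_\mu=\Id$. The state of the system evolves by
\[
\cL_\eps(\mu)=(T^\eps_\mu)_*\mu,\qquad T^\eps_\mu=T\circ\Phi^\eps_\mu .
\]

\begin{definition}
A measure $\nu\in\cM_1$ is \emph{invariant} if $\cL_\eps(\nu)=\nu$. It is \emph{physical} if, in addition, $\cL_\eps^n(h)\to\nu$ weakly for some probability density $h\in L^1$.
\end{definition}

The following theorem contains \cite[Theorem 2.3]{BLS}. Its hypotheses are those of \cite{BLS} and are given in subsection \ref{sub:coupling}.

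\begin{theorem}\label{thm:main}
Assume \eqref{A1} and \eqref{A2}. There is $\eps_0>0$ such that for $|\eps|<\eps_0$ there is exactly one physical measure $h_\eps$. Moreover, $\cL_\eps^n(h)\to h_\eps$ weakly for every probability density $h\in L^1$.
\end{theorem}

\subsection{Anisotropic norms}\ \\
Let $\cW_L$ be the class of foliations of \cite{BL22}, recalled in Appendix \ref{app}. Their leaves are tangent to the stable cones, and the fixed large constant $L$ bounds their regularity. For a foliation $W$ put
\[
\|\vf\|^W_q=\max_{0\le j\le q}\sup_M|\nabla_W^j\vf|,
\]
where $\nabla_W$ is the covariant derivative of the leaves.

Using a partition of unity, fix smooth vector fields $Z_1,\dots,Z_m$ and one-forms $\zeta_1,\dots,\zeta_m$ such that $V=\sum_i\zeta_i(V)Z_i$ for every vector field $V$. We set $\|V\|^W_q=\max_i\|\zeta_i(V)\|^W_q$ and write $Vh$ for the derivative of $h$ along $V$. Define
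\begin{equation}\label{eq:norms}
\begin{split}
\|h\|_{0,q}&=\sup\Big\{\int h\vf\;:\;W\in\cW_L,\ \vf\in\cC^q(M),\ \|\vf\|^W_q\le1\Big\},\\
\|h\|_{p,q}&=\|h\|_{p-1,q}+\sum_i\|Z_ih\|_{p-1,q+1},\qquad p=1,2.
\end{split}
\end{equation}
Up to equivalence these are the norms of \cite{BL22,BLS}, where the derivatives are written in charts and one of them is moved onto the test function. They decrease as $q$ increases, and
\[
\|h\|_{0,q}\le\|h\|_{L^1},\qquad \|h\|_{p,q}\le C\|h\|_{\cC^p}.
\]
For $p=0,1$ let $\cB^{p,q}$ be the completion of $\cC^2(M)$ in $\|\cdot\|_{p,q}$. It is a space of distributions, because the norm is built from suprema of pairings with $\cC^q$ functions. Note that $L^1\subset\cB^{0,q}$.\footnote{The space called $\cB^{1,q}$ in \cite{BL22,BLS} contains ours as a closed subspace. The sets $\overline\cB(K_1,K_2,q)$ below lie in this subspace, so the difference plays no role.}

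\subsection{Hypotheses on the coupling}\label{sub:coupling}\ \\
We assume that, for all $\eps,\eps'\in\RR$,
\begin{align}
d_{\cC^r}(\Phi^\eps_\mu,\Phi^\eps_\nu)&\le C|\eps|\,\|\mu-\nu\|_{0,r-1},&&\mu,\nu\in\cM_1\cap\cB^{0,r-1},\tag{A1}\label{A1}\\
d_{\cC^r}(\Phi^\eps_\mu,\Phi^{\eps'}_\mu)&\le C|\eps-\eps'|,&&\mu\in\cM_1.\tag{A2}\label{A2}
\end{align}
By \eqref{A2}, $T^\eps_\mu\to T$ in $\cC^r$ as $\eps\to0$, uniformly in $\mu$. Write $\Delta(f,g)=d_{\cC^{r-1}}(f,g)$. The derivatives of $T$ up to order $r-1$ are Lipschitz. Hence, for small $\eps,\eps'$ and $\mu,\nu\in\cM_1\cap\cB^{0,r-1}$,
\begin{equation}\label{eq:feedback}
\Delta(T^{\eps'}_\mu,T^\eps_\nu)\le C|\eps-\eps'|+C|\eps|\,\|\mu-\nu\|_{0,r-1}.
\end{equation}

\subsection{Transfer operators}\ \\
For a diffeomorphism $F$ let $\cL_F$ be the push-forward of distributions. On densities,
\[
\cL_Fh=(h/J_F)\circ F^{-1},\qquad J_F=|\det DF|.
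\]
We take two facts about $T$ from \cite{BL22}.
\begin{itemize}
\item[(F1)] For every $L'>0$ one has $T^{-n}\cW_{L'}\subset\cW_L$ for all large $n$.
\item[(F2)] There are $C>0$ and $\sigma\in(0,1)$ such that $\|\cL_T^nu\|_{1,q}\le C\sigma^n\|u\|_{1,q}$ for $1\le q\le r-2$, $n\ge0$ and all $u\in\cC^1$ with $\int u=0$.
\end{itemize}
Fact (F1) is the invariance of the class of foliations \cite[Section 2 and Appendix B]{BL22}, and is the reason for taking $L$ large. Fact (F2) is the spectral gap. Quasi-compactness is given by \cite[Proposition 3.2 and Lemma 4.1]{BL22}, and by transitivity the peripheral spectrum is the simple eigenvalue $1$.

From (F1) we will obtain a neighbourhood $\cU$ of $T$ and an integer $n_*\ge0$ such that
\begin{equation}\label{eq:nstar}
F^{-1}\cW_L\subset\cW_L\qquad\text{for all }F\in\cU^n,\ n\ge n_*.
\end{equation}
We fix any such pair.

\subsection{The quantitative result}\ \\
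Let $\overline\cB(K_1,K_2,q)$ be the closure in $\cB^{1,q+1}$ of the set
\[
\Big\{h\in\cC^2\;:\;h\ge0,\ \int h=1,\ \|h\|_{1,q+1}\le K_1,\ \|h\|_{2,q}\le K_2\Big\}.
\]

\begin{theorem}\label{thm:quant}
Assume \eqref{A1} and \eqref{A2}. There are $\eps_1,K_*,C>0$ and $\gamma\in(0,1)$ such that the following holds for $1\le q\le r-3$ and $|\eps|,|\eps'|<\eps_1$.
\begin{itemize}
\item[(i)] For all $K_1,K_2\ge K_*$, the measure $h_\eps$ lies in $\overline\cB(K_1,K_2,q)$ and is the only fixed point of $\cL_\eps$ there. For every $h$ in this set, and indeed for every $h\in\cM_1\cap\cB^{1,q+1}$,
\[
\|\cL_\eps^n(h)-h_\eps\|_{1,q+1}\le C\gamma^n\|h\|_{1,q+1},\qquad n\ge n_*.
\]
\item[(ii)] $\|h_\eps-h_{\eps'}\|_{1,q+1}\le C|\eps-\eps'|$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{BLS} the preimage of an admissible foliation under a single map near $T$ is treated as admissible (see the proof of Lemma 3.4 there), so that each transfer operator acts on the spaces. This is the case $n_*=0$, in which Theorem \ref{thm:quant} contains \cite[Theorem 2.9]{BLS}. We allow $n_*>0$ only to avoid relying on this convention. Note that $\eps_1$ does not depend on $K_1,K_2$, and that the initial state needs no second order regularity.
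\end{remark}

The plan is as follows. We prove loss of memory in subsection \ref{sub:memory} and the Lipschitz response in subsection \ref{sub:response}. Theorem \ref{thm:main} follows in subsection \ref{sub:main}, by comparing an arbitrary orbit with the orbit of the constant density. Subsection \ref{sub:quant} reads the same comparison in the stronger norm.

\section{Proofs}\label{sec:proofs}
The constants $C$ may change from line to line. They do not depend on the functions, foliations or compositions being estimated. Dependence on a parameter, such as the length of a composition, is shown by a subscript.

\subsection{Compositions of maps near $T$}\label{sub:memory}\ \\
The first lemma collects what we need about foliations. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:fol}
There exist $\cU$ and $n_*$ satisfying \eqref{eq:nstar}. For any such pair, after shrinking $\cU$, the family
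\[
\cW=\{F^{-1}W\;:\;W\in\cW_L,\ F\in\cU^n,\ n\ge0\}
\]
lies in some $\cW_{L'}$, and for all $W\in\cW$,
\begin{align}
\|\vf\circ F\|_k^{F^{-1}W}&\le C\|\vf\|_k^W,&&F\in\cU^n,\ n\ge0,\ k\le r-1,\label{eq:comp}\\
\|\divv Y\|^W_k&\le C\|Y\|^W_{k+1},&&Y\in\cC^{k+1}\text{ tangent to }W,\ k\le r-2.\label{eq:div}
\end{align}
\end{lemma}

Let $|\cdot|_{p,q}$ be the norms \eqref{eq:norms} with $\cW$ in place of $\cW_L$. Then $\|h\|_{p,q}\le|h|_{p,q}\le C\|h\|_{\cC^p}$, and the two families of norms coincide if $n_*=0$.

By the Leibniz rule, multiplication by a $\cC^{p+q}$ function is bounded for $|\cdot|_{p,q}$ when $p+q\le r-1$. Write $V=\sum_i\zeta_i(V)Z_i$ and use $|bh|_{p-1,q+1}\le|bh|_{p-1,q}$. This gives, for $p\in\{1,2\}$ and $p+q\le r-1$,
\begin{equation}\label{eq:first}
|Vh+bh|_{p-1,q+1}\le C\big(\|V\|_{\cC^{p+q}}+\|b\|_{\cC^{p+q-1}}\big)|h|_{p,q}.
\end{equation}
The same holds for the norms $\|\cdot\|_{p,q}$. The case $p=2$, here and in the next lemma, is used only for Theorem \ref{thm:quant}.

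\begin{lemma}\label{lem:calc}
Let $p\in\{0,1,2\}$ and $p+q\le r-1$.
\begin{itemize}
\item[(a)] For $F\in\cU^n$ and $h\in\cC^p$ we have $|\cL_Fh|_{p,q}\le C_n|h|_{p,q}$. If $p=0$, the constant does not depend on $n$. If $n\ge n_*$, one may put $\|h\|_{p,q}$ on the right.
\item[(b)] There is a neighbourhood $\cV\subset\cU$ of $T$ such that, for $f,g\in\cV$, $h\in\cC^2$ and $p\ge1$,
\begin{align*}
|(\cL_f-\cL_g)h|_{p-1,q+1}&\le C\Delta(f,g)\,|h|_{p,q},\\
\|(\cL_f-\cL_g)h\|_{\cC^1}&\le C\Delta(f,g)\,\|h\|_{\cC^2}.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $W\in\cW$, then $F^{-1}W$ lies in $\cW$, and in $\cW_L$ when $n\ge n_*$. Since $\int\vf\,\cL_Fh=\int h\,\vf\circ F$, the case $p=0$ follows from \eqref{eq:comp}. Next, the chain rule gives
\begin{equation}\label{eq:commute}
Z_i\cL_Fh=\cL_F(V_ih+b_ih),\qquad V_i=(DF)^{-1}Z_i\circ F,\quad b_i=-V_i\log J_F,
\end{equation}
with $\|V_i\|_{\cC^{r-1}}+\|b_i\|_{\cC^{r-2}}\le C_n$. The cases $p=1,2$ follow by induction from \eqref{eq:norms} and \eqref{eq:first}.

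(b) Let $t\mapsto f_t(x)$, $t\in[0,1]$, be the short geodesic from $g(x)$ to $f(x)$. If $\cV$ is small, then $f_t\in\cU$, and the vector field $X_t=(\partial_tf_t)\circ f_t^{-1}$ satisfies $\|X_t\|_{\cC^{r-1}}\le C\Delta(f,g)$. For smooth $\vf$ we have $\frac{d}{dt}\int h\,\vf\circ f_t=\int(X_t\vf)\,\cL_{f_t}h$. Integrating by parts,
\[
(\cL_f-\cL_g)h=-\int_0^1(X_t+\divv X_t)\,\cL_{f_t}h\;dt.
\]
The first bound follows from \eqref{eq:first} and (a). The second follows because $r-1\ge2$ and the operators $\cL_{f_t}$ are uniformly bounded on $\cC^2$.
\end{proof}

\begin{lemma}[Loss of memory]\label{lem:memory}
If $\cV$ is small enough, there is $\theta\in(0,1)$ such that
\[
|\cL_Fu|_{1,q}\le C\theta^n|u|_{1,q}
\]
for $1\le q\le r-2$, $F\in\cV^n$ and all $u\in\cC^1$ with $\int u=0$.
\end{lemma}

\begin{proof}
For $f\in\cU$ and $N\ge n_*$, Lemma \ref{lem:calc}(a) and (F2) give
\[
|\cL_T^N\cL_fu|_{1,q}\le C\|\cL_T^{N-n_*}\cL_fu\|_{1,q}\le C\sigma^N|u|_{1,q}.
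\]
Fix $N$ so that the last factor $C\sigma^N$ is at most $\frac12$. If $\cV$ is small, then $f=T^{-N}\circ F$ belongs to $\cU$ for every $F\in\cV^{N+1}$. Hence $\cL_F=\cL_T^N\cL_f$ halves the norm of functions with zero integral. Cut an arbitrary composition into blocks of length $N+1$, and apply Lemma \ref{lem:calc}(a) to the remainder.
\end{proof}

\subsection{The response to a change of the map}\label{sub:response}\ \\
Consider the set of $\cC^2$ probability densities
\[
\cH=\{\cL_G1\;:\;G\in\cV^l,\ l\ge0\}.
\]
The next lemma says that changing one map has a Lipschitz effect, which is then forgotten exponentially fast.

\begin{lemma}\label{lem:response}
The set $\cH$ is bounded in $|\cdot|_{1,q}$ for $1\le q\le r-2$. Moreover, there is $\rho\in(\theta,1)$ such that, for all $h\in\cH$, $f,g\in\cV$ and $F\in\cV^n$,
\[
|\cL_F(\cL_f-\cL_g)h|_{0,r-1}\le C\rho^n\Delta(f,g).
\]
\end{lemma}

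\begin{proof}
Let $h=\cL_{g_1}\cdots\cL_{g_l}1$ with $g_k\in\cV$. Then $h=\sum_{k=0}^lu_k$, where
\[
u_0=1,\qquad u_k=\cL_{g_1}\cdots\cL_{g_{k-1}}(\cL_{g_k}1-1).
\]
Let $\Lambda>1$ bound the norms on $\cC^2$ of the transfer operators of maps in $\cV$. By Lemma \ref{lem:memory} and the choice of $\Lambda$,
\[
|u_k|_{1,q}\le C\theta^k,\qquad\|u_k\|_{\cC^2}\le C\Lambda^k.
\]
The first of these bounds proves the first claim.

The function $v_k=(\cL_f-\cL_g)u_k$ has zero integral. Lemmas \ref{lem:calc} and \ref{lem:memory} give two estimates for it:
\begin{align*}
|\cL_Fv_k|_{0,r-1}&\le C|v_k|_{0,r-1}\le C\Delta(f,g)\,|u_k|_{1,r-2}\le C\Delta(f,g)\,\theta^k,\\
|\cL_Fv_k|_{0,r-1}&\le|\cL_Fv_k|_{1,r-2}\le C\theta^n\|v_k\|_{\cC^1}\le C\Delta(f,g)\,\theta^n\Lambda^k.
\end{align*}
Choose $\beta\in(0,1)$ so small that $\theta^{1-\beta}\Lambda^\beta<1$. The geometric mean of the two estimates, with weights $1-\beta$ and $\beta$, is
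\[
|\cL_Fv_k|_{0,r-1}\le C\Delta(f,g)\,\theta^{\beta n}\,(\theta^{1-\beta}\Lambda^\beta)^k.
\]
Summing over $k$ proves the lemma with $\rho=\theta^\beta$.
\end{proof}

\subsection{Existence and uniqueness of the physical measure}\label{sub:main}\ \\
Take $\eps_0$ so small that $T^\eps_\mu\in\cV$ for all $\mu\in\cM_1$ and $|\eps|<\eps_0$. Given $|\eps|,|\eps'|<\eps_0$ and $\mu\in\cM_1$, we compare the orbits
\[
\mu_n=\cL_{\eps'}^n(\mu)\qquad\text{and}\qquad h^\eps_n=\cL_\eps^n(1)\in\cH.
\]
They are driven by the maps $f_n=T^{\eps'}_{\mu_n}$ and $g_n=T^\eps_{h^\eps_n}$. We have
\[
\mu_{n+1}-h^\eps_{n+1}=\cL_{f_n}(\mu_n-h^\eps_n)+(\cL_{f_n}-\cL_{g_n})h^\eps_n.
\]
Iterating, and writing $w_n=\cL_{f_{n-1}}\cdots\cL_{f_0}(\mu-1)$, we get
\begin{equation}\label{eq:duhamel}
\mu_n-h^\eps_n=w_n+\sum_{k=0}^{n-1}\cL_{f_{n-1}}\cdots\cL_{f_{k+1}}(\cL_{f_k}-\cL_{g_k})h^\eps_k.
\end{equation}
Put
\[
s_n=\sum_{k=0}^{n-1}\rho^{n-1-k}\Delta(f_k,g_k),
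\]
so that $s_0=0$ and $s_n\le C$. Whenever $\mu_n\in\cB^{0,r-1}$, Lemma \ref{lem:response} gives
\begin{equation}\label{eq:weak}
\|\mu_n-h^\eps_n\|_{0,r-1}\le\|w_n\|_{0,r-1}+Cs_n.
\end{equation}
Now $s_{n+1}=\rho s_n+\Delta(f_n,g_n)$, and by \eqref{eq:feedback} and \eqref{eq:weak},
\[
\Delta(f_n,g_n)\le C\eps_0\big(\|w_n\|_{0,r-1}+s_n\big)+C|\eps-\eps'|.
\]
Fix $\gamma\in(\rho,1)$ and decrease $\eps_0$ so that $C\eps_0\le\gamma-\rho$ here. Then, whenever $\mu_n\in\cB^{0,r-1}$,
\begin{equation}\label{eq:rec}
s_{n+1}\le\gamma s_n+\|w_n\|_{0,r-1}+C|\eps-\eps'|.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $\eps'=\eps$. If $\mu\in L^1$, then every $\mu_n$ is in $L^1$, so \eqref{eq:weak} and \eqref{eq:rec} hold for all $n$.

First take $\mu=h^\eps_1$, so that $\mu_n=h^\eps_{n+1}$. Lemma \ref{lem:memory} gives $\|w_n\|_{0,r-1}\le C\theta^n$. Hence $s_n\le C\gamma^n$, and
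\[
\|h^\eps_{n+1}-h^\eps_n\|_{0,r-1}\le C\gamma^n.
\]
So $h^\eps_n$ converges in $\cB^{0,r-1}$ to a limit $h_\eps$. As the $h^\eps_n$ are probability measures, so is $h_\eps$, and the convergence is also weak. By \eqref{eq:feedback}, $g_n\to T^\eps_{h_\eps}$ uniformly. Letting $n\to\infty$ in $h^\eps_{n+1}=(g_n)_*h^\eps_n$ shows that $h_\eps$ is invariant. It is physical by construction.

Now let $\mu\in L^1$ be any probability density. Given $\delta>0$, choose $u\in\cC^1$ with $\int u=0$ and $\|\mu-1-u\|_{L^1}\le\delta$. Transfer operators preserve the $L^1$ norm, so Lemma \ref{lem:memory} gives
\[
\|w_n\|_{0,r-1}\le\delta+C\theta^n\|u\|_{\cC^1}.
\]
Thus $\|w_n\|_{0,r-1}\to0$. By \eqref{eq:rec}, $s_n\to0$. By \eqref{eq:weak}, $\mu_n\to h_\eps$ in $\cB^{0,r-1}$, and therefore weakly. In particular, there is no other physical measure.
\end{proof}

\subsection{Convergence and Lipschitz continuity in the stronger norm}\label{sub:quant}\ \\
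From now on $1\le q\le r-3$.

\begin{lemma}\label{lem:second}
If $\cV$ is small enough, then $\cH$ is bounded in $|\cdot|_{2,q}$.
\end{lemma}

\begin{proof}
For $\tau\in(0,1]$ put $\|\vf\|^W_{(\tau)}=\max_{k\le q+2}\tau^k\|\vf\|^W_k$ and
\[
[h]=\max_{i,j}\,\sup\Big\{\int\vf\,Z_iZ_jh\;:\;W\in\cW,\ \vf\in\cC^{q+2},\ \|\vf\|^W_{(\tau)}\le1\Big\}.
\]
Then $|h|_{2,q}\le2|h|_{1,q}+m^2[h]$ and $[h]\le C\|h\|_{\cC^2}$. We will choose $N$, $\cV$ and $\tau$ so that
\begin{equation}\label{eq:LY}
[\cL_Fh]\le\tfrac12[h]+C_{N,\tau}|h|_{1,q},\qquad F\in\cV^N,\ h\in\cC^2.
\end{equation}
Since $\cH$ is bounded in $|\cdot|_{1,q}$, iterating \eqref{eq:LY} proves the lemma.

Fix $W$ and $\vf$ as in the supremum, and put $W'=F^{-1}W$ and $\psi=\vf\circ F$. By \eqref{eq:comp}, $\|\psi\|^{W'}_{(\tau)}\le C$, with $C$ independent of $N$ and $\tau$. Let $V_i$ be as in \eqref{eq:commute}, and let $Y_i$ be its orthogonal projection on $TW'$. Then
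\[
V_i=Y_i+\sum_kc_{ik}Z_k,\qquad c_{ik}=\zeta_k(V_i-Y_i).
\]
The foliation $W'$ is $\cC^r$ with uniformly $\cC^r$ leaves. So $Y_i$ and $c_{ik}$ are $\cC^{r-1}$, and their norms $\|\cdot\|^{W'}_{q+2}$ are at most $C_N$.

The coefficients $c_{ik}$ are uniformly small. Indeed, at each point $Z_i=e+v$ with $e\in E^u$, $|e|\le C$ and $v\in TW$. Since $DF^{-1}v\in TW'$, we have $|V_i-Y_i|\le|DF^{-1}e|$ at the preimage of that point. Given $\eta>0$, we therefore obtain $|c_{ik}|\le\eta$ by taking $N$ large and then $\cV$ small.

Write $A\approx B$ if $|A-B|\le C_{N,\tau}|h|_{1,q}$. Let $\chi\in\cC^{q+2}$ satisfy $\|\chi\|^{W'}_{q+2}\le C_{N,\tau}$, and let $\|V\|_{\cC^{q+1}}+\|b\|_{\cC^q}\le C_N$. By \eqref{eq:first} with $p=1$, and by \eqref{eq:div},
\[
\int\chi\,(Vh+bh)\approx0,\qquad\int\chi\,Y_i(Vh)=-\int\divv(\chi Y_i)\,Vh\approx0.
\]
Since $q+1\le r-2$, the first relation disposes of the commutators $[Z_k,V_j]$, and of the lower order terms produced by applying \eqref{eq:commute} twice. The second lets us replace an outermost derivative $V_i$ by $\sum_kc_{ik}Z_k$. Hence
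\begin{align*}
\int\vf\,Z_iZ_j\cL_Fh&\approx\int\psi\,V_iV_jh\approx\sum_k\int\psi\,c_{ik}\,Z_kV_jh\\
&\approx\sum_k\int\psi\,c_{ik}\,V_jZ_kh\approx\sum_{k,l}\int\psi\,c_{ik}c_{jl}\,Z_lZ_kh.
\end{align*}
In the Leibniz rule, each derivative that falls on $c_{ik}c_{jl}$ carries a factor $\tau$. Thus
\[
\|\psi\,c_{ik}c_{jl}\|^{W'}_{(\tau)}\le C(\eta^2+C_N\tau),
\]
and the last sum is at most $Cm^2(\eta^2+C_N\tau)[h]$. Choosing first $\eta$, then $N$ and $\cV$, and finally $\tau$, we obtain \eqref{eq:LY}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:quant}]
Shrink $\cV$ as in Lemma \ref{lem:second}, and take $\eps_1\le\eps_0$ so that $T^\eps_\mu\in\cV$ for $|\eps|<\eps_1$. Lemmas \ref{lem:memory}, \ref{lem:calc}(b) and \ref{lem:second} give, for $h\in\cH$, $f,g\in\cV$ and $F\in\cV^n$,
\[
|\cL_F(\cL_f-\cL_g)h|_{1,q+1}\le C\theta^n\Delta(f,g)\,|h|_{2,q}\le C\rho^n\Delta(f,g).
\]
So \eqref{eq:duhamel} yields
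\begin{equation}\label{eq:strong}
\|\mu_n-h^\eps_n\|_{1,q+1}\le\|w_n\|_{1,q+1}+Cs_n.
\end{equation}

(i) Let $\eps'=\eps$ and $\mu\in\cM_1\cap\cB^{1,q+1}$. Note that $\|\mu\|_{1,q+1}\ge\mu(1)=1$. Keeping the maps $f_k$ fixed, approximate $\mu-1$ by $\cC^2$ functions with zero integral. Apply Lemma \ref{lem:calc}(a) to the first $n_*$ maps and Lemma \ref{lem:memory} to the others. For $n\ge n_*$ this shows that $w_n$ and $\mu_n$ lie in $\cB^{1,q+1}\subset\cB^{0,r-1}$, and that
\[
\|w_n\|_{0,r-1}\le\|w_n\|_{1,q+1}\le C\theta^n\|\mu\|_{1,q+1}.
\]
Starting \eqref{eq:rec} from $s_{n_*}\le C$ gives $s_n\le C\gamma^n\|\mu\|_{1,q+1}$. By \eqref{eq:strong},
\[
\|\cL_\eps^n(\mu)-h^\eps_n\|_{1,q+1}\le C\gamma^n\|\mu\|_{1,q+1},\qquad n\ge n_*.
\]
The choice $\mu=h^\eps_1$ shows that $h^\eps_n\to h_\eps$ in $\cB^{1,q+1}$, with error at most $C\gamma^n$. The estimate in (i) follows, and it excludes any other fixed point in $\cM_1\cap\cB^{1,q+1}$. Finally, let $K_*$ bound $\cH$ in the norms $\|\cdot\|_{2,q}$, $1\le q\le r-3$, and hence also in $\|\cdot\|_{1,q+1}$. Since $h^\eps_n\in\cH$, the limit $h_\eps$ lies in $\overline\cB(K_*,K_*,q)$.

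(ii) Let $\mu=1$, so that $\mu_n=h^{\eps'}_n$ and $w_n=0$. Since $s_0=0$, \eqref{eq:rec} gives $s_n\le C|\eps-\eps'|$ for all $n$. Let $n\to\infty$ in \eqref{eq:strong}.
\end{proof}

\appendix
\section{Foliations and test functions}\label{app}
We first recall the class $\cW_L$ from \cite{BL22}. Let $d_u$ and $d_s$ be the unstable and stable dimensions. Fix a finite atlas, with coordinates $(x,y)\in\RR^{d_u}\times\RR^{d_s}$, in which the cones are uniformly transverse to the planes $y=\mathrm{const}$.

Let $W$ be a $\cC^r$ foliation of dimension $d_s$ tangent to the cones. Each point of $M$ is the centre of a box of fixed size, well inside one of the charts, in which the leaves are the graphs $y\mapsto(\Gamma(x,y),y)$, with $\Gamma\in\cC^r$ and $\Gamma(x,0)=x$. Let $E_j$ be the vector field tangent to $W$ whose $y$-component is $\partial_{y_j}$. Let $H_j(x,y)$ be its Euclidean divergence at $(\Gamma(x,y),y)$. Then $W\in\cW_L$ means that, in all these boxes,
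\[
|\partial_y^\alpha\Gamma|\le L^{(|\alpha|-1)^2}\quad(2\le|\alpha|\le r),\qquad
|\partial_y^\alpha H|\le L^{(|\alpha|+1)^2}\quad(|\alpha|\le r-2).
\]
Call a family of foliations \emph{bounded} if it lies in some $\cW_{L'}$. On a bounded family, $\|\vf\|^W_k$ is uniformly equivalent to the supremum of the $\cC^k$ norms of the functions $y\mapsto\vf(\Gamma(x,y),y)$.

\begin{proof}[\bf Proof of Lemma \ref{lem:fol}]
\emph{Step 1: bounded families.} A family of $\cC^r$ foliations tangent to the cones is bounded if and only if its leaves are uniformly $\cC^r$ and \eqref{eq:div} holds with a uniform constant. Indeed, a tangent field is locally $Y=\sum_ja_jE_j$, where the $a_j$ are its $y$-components, and
\[
\divv Y=\sum_j\big(E_ja_j+a_jH_j+a_jE_j\log\kappa\big),
\]
where $\kappa$ is the density of $\omega$ in the chart. So the bounds on $\Gamma$ and $H$ give \eqref{eq:div}. Conversely, \eqref{eq:div} applied to $E_j$ times a cutoff function bounds the derivatives $\partial_y^\alpha H_j$, $|\alpha|\le r-2$.

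It follows that, for a fixed $n$ and any neighbourhood $\cU$ as in Section \ref{sec:system}, the preimages of a bounded family under the maps $G\in\cU^n$ form a bounded family. Their leaves are tangent to the cones and uniformly $\cC^r$. Moreover, \eqref{eq:div} passes from $W$ to $G^{-1}W$ by the identity
\[
\divv Y=(\divv G_*Y)\circ G-Y\log J_G,
\]
because $DG^{\pm1}$ and $\log J_G$ are bounded in $\cC^{r-1}$.

\emph{Step 2: invariance.} Fix a neighbourhood $\cU_0$ of $T$. By Step 1 there is $L'$ such that $f^{-1}\cW_L\subset\cW_{L'}$ for all $f\in\cU_0$. By (F1) there is $n_*\ge1$ such that $T^{-(n-1)}\cW_{L'}\subset\cW_L$ for $n\ge n_*$. If $\cU$ is small, every $F\in\cU^n$ with $n_*\le n<2n_*$ has the form $f\circ T^{n-1}$ with $f\in\cU_0$. Hence
\[
F^{-1}\cW_L=T^{-(n-1)}f^{-1}\cW_L\subset\cW_L.
\]
Longer compositions split into blocks of these lengths, which proves \eqref{eq:nstar}.

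For any pair satisfying \eqref{eq:nstar}, only the lengths $n<n_*$ contribute to $\cW\setminus\cW_L$. By Step 1, $\cW$ is bounded and satisfies \eqref{eq:div}.

\emph{Step 3: test functions.} Fix $N$ large and shrink $\cU$ so that, for $F\in\cU^N$, the map $DF^{-1}$ at least doubles the vectors in the cones. For $W\in\cW$, the map $F$ then sends the leaves of $F^{-1}W$ to those of $W$ with derivative of norm at most $\frac12$ and with uniformly bounded higher derivatives. By the chain rule, for $1\le k\le r-1$,
\[
\sup|\nabla^k_{F^{-1}W}(\vf\circ F)|\le\tfrac12\sup|\nabla^k_W\vf|+C\|\vf\|^W_{k-1}.
\]
Inequality \eqref{eq:comp} is trivial for $k=0$. Suppose it holds for $k-1$, and iterate the last display along blocks of length $N$. The second terms stay below $C\|\vf\|^W_{k-1}$ and are summed against a geometric series. A remaining block of length less than $N$ costs a constant factor. This proves \eqref{eq:comp} for $k$.
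\end{proof}

\end{document}
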